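# Universal work statistics of interacting quenches from the anisotropic XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading critical singularities of all cumulants of the work done on an anisotropic XY chain by any local protocol that respects translations and spin parity. The post-quench Hamiltonian may be strongly interacting and non-integrable, and the protocol may be sudden or last a finite time. We prove that the cumulant generating function per spin exists and is analytic in a disk that does not shrink at criticality. At pre-quench field $h=1+m$ and anisotropy $\gamma\ne0$, it contains the terms $L\,m\ln(1/|m|)+M|m|$, whose amplitudes satisfy $(2\pi\gamma L)^2+(1+4|\gamma|M)^2=1$ for every protocol. The kink of each cumulant is therefore fixed by the logarithmic singularities of the lower cumulants. A similar law holds on the critical XX line. At non-zero temperature all singularities disappear, and we obtain the leading thermal correction exactly.

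## I. Introduction

The work done on an isolated quantum system is a random variable, defined by energy measurements before and after the system is driven [1]. Its statistics are sensitive to quantum criticality in the initial state, as shown for field quenches of the Ising chain in Refs. [2,3]. Bayocboc and Paraan [4] treated all sudden quenches between two XY Hamiltonians. They expressed the work fluctuation as a sum of residues and found that it generally has a kink wherever the pre-quench Hamiltonian is critical.

Other studies of these chains cover higher moments [5], time-dependent fields [6,7], and the tails of the distribution [8]. These exact results rely on the protocol being quadratic in Jordan–Wigner fermions, so that momentum pairs decouple. The same is true of the exact counting statistics in Refs. [9,10]. Near criticality, interacting protocols have been studied by scaling hypotheses, numerics, and field theory [11,12]. Rigorous large-deviation results such as Ref. [13] concern non-zero temperature.

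In this paper we remove the restriction to quadratic protocols and treat all cumulants at once. The results come in two parts. First, we prove that near any initial XY state, critical or not, the generating function of an interacting protocol varies like that of an effective quadratic one (Section III). The error is smaller than the leading singular terms. Second, we use this reduction to calculate the singularities and derive protocol-independent relations among their amplitudes (Section IV). To our knowledge, both the reduction and these relations for interacting protocols are new.

The underlying physical picture is known. A generating function can be read as the partition function of a classical system with a boundary or defect line [10,14], and the energy defect of the Ising model is marginal [15]. Our proof adapts established tools: fermionic tree expansions [16], Wick-ordered flows [17], the inversion of a quadratic counterterm [18], and Luttinger–Ward stationarity [19].

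## II. Model and derivations

*XY model and quench protocol—*The pre-quench Hamiltonian on a ring with an even number $N$ of sites is

$$
H_0=-\frac12\sum_{j=1}^N\Big[\frac{1+\gamma}{2}\sigma^x_j\sigma^x_{j+1}+\frac{1-\gamma}{2}\sigma^y_j\sigma^y_{j+1}+h\sigma^z_j\Big].\tag{1}
$$

The initial state $\rho_0$ is either the lowest eigenstate with parity $P=\prod_j\sigma^z_j=+1$, or the Gibbs state at temperature $T=1/\beta$.

The chain evolves for a fixed time under a Hamiltonian $H(t)$, with propagator $U$. The energy $H_1$ is then measured. We assume only that $H(t)$ and $H_1$ are translation-invariant sums of bounded finite-range terms that commute with $P$. A sudden quench has $U=1$.

The protocol enters through $K=U^\dagger H_1U$. Evolving each term of $H_1$ in windows of increasing length and taking successive differences gives

$$
K=\sum_{j=1}^N\sum_{r\le N/4}\Phi_r(j)+K_{\rm rem}.\tag{2}
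$$

Here $\Phi_r(j)$ is the translate to site $j$ of an $N$-independent, parity-even operator on $r$ consecutive sites. The Lieb–Robinson bound [20] gives $\|\Phi_r\|=O(e^{-ar})$ and $\|K_{\rm rem}\|=O(e^{-aN})$ for every $a>0$. In particular, $|\Phi|_a=\sum_re^{ar}\|\Phi_r\|$ is finite.

The remainder changes $e^{sK}$ by less than any exponential in $N$, whereas the generating functions below have modulus at least $e^{-cN}$. We therefore drop it. Throughout, $c$ denotes constants independent of $N$.

*Work statistics—*The moment generating function of the work is [1]

$$
\langle e^{sW}\rangle=\operatorname{tr}\big(e^{sK}e^{-sH_0}\rho_0\big).\tag{3}
$$

We study

$$
\varphi(s)=\lim_{N\to\infty}\frac1N\ln\langle e^{sW}\rangle=\sum_{n\ge1}\kappa_n\frac{s^n}{n!}.\tag{4}
$$

The average work per spin is $\kappa_1$, and the work fluctuation per spin is $\kappa_2=\sigma^2$.

*Gaussian states—*Define the Majorana operators $\chi_{j,1}=\sigma^x_j\prod_{l<j}\sigma^z_l$ and $\chi_{j,2}=\sigma^y_j\prod_{l<j}\sigma^z_l$. For $P=+1$ we have $\sigma^z_j=-i\chi_{j,1}\chi_{j,2}$ and $\sigma^x_j\sigma^x_{j+1}=-i\chi_{j,2}\chi_{j+1,1}$, with $\chi_{j+N}=-\chi_j$. These operators generate the parity-even operators on any interval. Each $\Phi_r(j)$ is thus an even polynomial in the Majorana operators of its support.

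Equation (1) becomes $H_0=\frac i2\sum_{jl}d_{j-l}\chi_{j,1}\chi_{l,2}$, where

$$
d(k)=\sum_jd_je^{-ikj}=h-\cos k+i\gamma\sin k=\epsilon(k)e^{i\theta(k)}.\tag{5}
$$

We set $\theta=0$ at zeros of $d$.

Given a function $z(k)$, define the antisymmetric covariance

$$
C(j-l)=\frac1N\sum_ke^{ik(j-l)}\hat C(k),\qquad
\hat C(k)=\begin{pmatrix}0&iz(k)\\-iz(-k)&0\end{pmatrix},\tag{6}
$$

with $k=2\pi(n+\frac12)/N$. Let $\omega_z$ be the linear functional that assigns to a product of distinct Majorana operators the corresponding Pfaffian of $C$. The ground state has $z=e^{i\theta}$. The antiperiodic Gibbs state at reciprocal temperature $b$ has $z_b=\tanh(b\epsilon/2)e^{i\theta}$.

We write $\|f\|_1$ for the average of $|f(k)|$, and $\|f\|_{\rm BV}$ for its supremum plus its total variation. For matrices, $|\cdot|$ is the operator norm. We call $z$ *admissible* if $\|\hat C\|_{\rm BV}\le B$.

One constant $B$ covers all the states above, with room to spare. Indeed, $d(k)$ traces a possibly degenerate ellipse, and $\epsilon(k)$ has at most four monotone pieces. The same $B$ can be chosen to cover complex $b$ with $|\arg b|\le\pi/4$. We fix such a $B$.

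## III. Reduction to a quadratic protocol

*Reduction formula—*For every protocol there is an $s_0>0$ such that the following statements hold for complex $|s|<s_0$, uniformly over admissible $z$ and $z_*$.

**(i)** For large $N$, $\omega_z(e^{sK})$ has no zeros. The functions $N^{-1}\ln\omega_z(e^{sK})$ are uniformly bounded, and for each $z$ they converge to an analytic function $\psi(s;z)$.

**(ii)** For each reference $z_*$ there are functions $u(k)$ and $w(k)$ that are Lipschitz in $k$, analytic in $s$, and of order $s$. They satisfy $w(-k)=w(k)$ and $w(0)=u(0)^2$. With

$$
D_k[z]=1+u(k)z(k)+u(-k)z(-k)+w(k)z(k)z(-k),\tag{7}
$$

we have

$$
\psi(s;z)-\psi(s;z_*)=\int_{-\pi}^{\pi}\frac{dk}{4\pi}\ln\frac{D_k[z]}{D_k[z_*]}+O\big(\|z-z_*\|_1^{6/5}\big).\tag{8}
$$

The proof is in Appendix A. The integral in Eq. (8) has the form produced by decoupled momentum pairs, with the interactions absorbed into $u$ and $w$. The strength and duration of the protocol affect only $s_0$ and the constants. Since cumulants are derivatives at $s=0$, the conclusions about them hold at arbitrary coupling.

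*Analyticity in the gapped phases—*For a ground state quench,

$$
\varphi(s)=\psi(s;e^{i\theta})-se_0,\qquad e_0=-\int_{-\pi}^{\pi}\frac{dk}{4\pi}\,\epsilon(k).\tag{9}
$$

By (i) and Cauchy's formula, the $n$th cumulant of $W$ divided by $N$ converges to $\kappa_n$, even at criticality. In particular, the standardized work is asymptotically Gaussian whenever $\sigma^2>0$.

Near a gapped point, $z=d(k)/\sqrt{d(k)d(-k)}$ is admissible and holomorphic in complex $(h,\gamma)$. Bounded limits of holomorphic functions are holomorphic. Every $\kappa_n$ is therefore analytic in the pre-quench parameters away from the critical lines.

## IV. Work fluctuations at criticality

We hold the protocol fixed and move $H_0$ across a critical line. The distance from the line is $m=h-1$ for the critical field at $\gamma\ne0$, and $m=\gamma$ for the XX line at $|h|<1$. The line $h=-1$ follows from $h=1$ by conjugation with $\prod_j\sigma^x_j$.

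Take the critical ground state as $z_*$. Then $\|z-z_*\|_1=O(|m|\ln(1/|m|))$, so the error in Eq. (8) is $O(|m|^{7/6})$. The integral is evaluated in Appendix B, with the result

$$
\varphi(s;m)=\varphi(s;0)+A(s)\,m+L(s)\,m\ln\frac1{|m|}+M(s)\,|m|+O(|m|^{7/6}).\tag{10}
$$

This holds uniformly in a disk about $s=0$. Each $\kappa_n$ therefore has the same expansion, with amplitudes $L_n=L^{(n)}(0)$ and $M_n=M^{(n)}(0)$. We call $M_n$ the kink amplitude. It can be isolated from the other terms by forming $\kappa_n(m)+\kappa_n(-m)-2\kappa_n(0)$.

*Critical field—*Let $v=|\gamma|$ be the critical velocity, and define $\vartheta(s)$ by $u(0)=\tan(\vartheta/2)$. Appendix B gives

$$
L=\frac{\sin\vartheta}{2\pi v},\qquad M=\frac{\cos\vartheta-1}{4v}.\tag{11}
$$

The protocol enters only through this one angle. Eliminating it yields our main result,

$$
\boxed{\;[2\pi vL(s)]^2+[1+4vM(s)]^2=1.\;}\tag{12}
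$$

Expanding in $s$ gives a relation for every cumulant:

$$
\begin{aligned}
M_1&=0,\qquad M_2=-\pi^2vL_1^2,\qquad M_3=-3\pi^2vL_1L_2,\\
M_4&=-\pi^2v\,(4L_1L_3+3L_2^2)-12\pi^4v^3L_1^4,\quad\dots
\end{aligned}\tag{13}
$$

Thus the work fluctuation has a kink if and only if the average work has an $m\ln|m|$ singularity. Its kink amplitude is never positive, and it can be calculated from the average work alone.

*Critical XX line—*Write $h=\cos k_F$ with $0<k_F<\pi$. Let $\eta(s)=\pi\,\partial\psi/\partial k_F$, where the derivative is taken along the critical line at fixed protocol. Appendix B shows that this derivative exists and that

$$
[\pi L(s)]^2+[1+2M(s)]^2=\cosh^2\eta(s).\tag{14}
$$

In particular, $2M_2=\eta'(0)^2-\pi^2L_1^2$. The kink of the work fluctuation is again determined by average energies, but it can now have either sign.

*Quench to an XY chain—*As a check, let $H_1$ be an XY Hamiltonian with parameters $(h_1,\gamma_1)$, and let $U=1$. Each pair $\pm k$ contributes the factor $\cosh(s\epsilon_1)-\sinh(s\epsilon_1)\cos(\theta-\theta_1)$ to $\langle e^{sK}\rangle$.

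At the critical field this gives $\sin\vartheta=-\tanh[s(h_1-1)]$. Odd cumulants then carry the logarithms and even cumulants carry the kinks. Across the XX line, the slope of $\sigma^2$ jumps by

$$
2M_2=(h_1-h)^2-\gamma_1^2(1-h^2).\tag{15}
$$

This contains both XX-line examples of Ref. [4], apart from an overall factor: our $\sigma^2$ is twice the one printed there. The normalization can be checked at $h=0$ and $\gamma=\gamma_1=1$, where the $\sigma^z_j$ are pairwise uncorrelated and $\sigma^2=h_1^2/4$.

*Quench to an XYZ chain in a field—*Now add $-\frac14J_z\sum_j\sigma^z_j\sigma^z_{j+1}$ to $H_1$, and start from the Ising line $\gamma=1$. Momentum pairs no longer decouple, but the average work is still elementary.

Let $g_j=\int e^{ikj+i\theta}\,dk/2\pi$. Wick's theorem gives $\langle\sigma^z_j\sigma^z_{j+1}\rangle=g_0^2-g_1g_{-1}$. Near the critical field,

$$
g_j=\frac{2}{\pi(1-2j)}+\frac m\pi\ln\frac1{|m|}+O(m).
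$$

The logarithmic amplitude of $\langle\sigma^z_j\sigma^z_{j+1}\rangle$ is therefore $16/(3\pi^2)$, and Eq. (13) gives

$$
L_1=-\frac1{2\pi}\Big(h_1-1+\frac{8J_z}{3\pi}\Big),\qquad
M_2=-\frac14\Big(h_1-1+\frac{8J_z}{3\pi}\Big)^2.\tag{16}
$$

These amplitudes are exact for all $h_1$, $\gamma_1$, and $J_z$.

*Quenches of fixed size—*The protocol may also depend on $m$, as when $H_1-H_0$ is held fixed. Suppose that $\Phi$ is twice continuously differentiable in $m$ in the norms $|\cdot|_a$.

Appendix A shows that $\psi(s;z)-\psi(s;z_*)$ is holomorphic in $s\Phi$ and is $O(\|z-z_*\|_1)$ throughout a ball. By Cauchy's estimate, its derivative with respect to $\Phi$ obeys the same bound. The dependence of $\Phi$ on $m$ therefore adds only a linear term and $O(m^2\ln|m|)$ to Eq. (10). The amplitudes $L$ and $M$ are those of the protocol at $m=0$.

*Non-zero temperature—*For small real $s$, the fermionic boundary conditions do not affect the limit (4), as shown in Appendix C. Hence

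$$
\varphi_T(s)=\psi(s;z_{\beta+s})+\int_{-\pi}^{\pi}\frac{dk}{2\pi}\ln\frac{\cosh[(\beta+s)\epsilon/2]}{\cosh(\beta\epsilon/2)}.\tag{17}
$$

We have $z_b=d(k)\tanh(b\epsilon/2)/\epsilon$. The factor multiplying $d(k)$ is analytic in $\epsilon^2=d(k)d(-k)$, including at $\epsilon=0$. The argument of Section III now applies at every real $(h,\gamma)$, so all Taylor coefficients $\kappa_n$ of $\varphi_T$ are analytic in the pre-quench parameters. In particular, they do not have the thermal cusp suggested numerically in Ref. [4].

At $h=1$, $\gamma\ne0$, and low temperature, Appendix B gives

$$
\varphi_T(s)=\varphi_{T=0}(s)-\frac{\vartheta(s)^2}{4\pi v}\,T+O(T^{6/5}),\tag{18}
$$

with the same angle as in Eq. (11). It follows that $\sigma^2(T)-\sigma^2(0)=(2/\pi)M_2T+O(T^{6/5})$ for every protocol.

## V. Concluding remarks

We have shown that the singularities found in quenches between XY chains are special cases of a general structure. At the critical field, one function $\vartheta(s)$ determines the logarithmic singularity, the kink, and the linear thermal correction of every work cumulant. This holds for interacting post-quench Hamiltonians and for driving of any finite duration.

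Three restrictions remain. The pre-quench Hamiltonian is quadratic. The generating function is controlled only for $|s|<s_0$, which determines all cumulants but not the far tails of the distribution. Finally, the protocol must conserve parity. This last condition cannot simply be dropped, because a longitudinal field couples to the order parameter, whose critical fluctuations are non-Gaussian [21].

## Appendix A: Proof of the reduction formula

At criticality the covariance decays as the inverse distance and is not summable. We therefore integrate it scale by scale, after removing a quadratic counterterm.

*Notation—*Introduce antiperiodic Grassmann variables $\xi_X$, where $X$ consists of a site and a Majorana index. For an even, translation-invariant polynomial $F=\sum_IF_I\xi_I$, define

$$
\|F\|_{r,\ell}=\frac1N\sum_I|F_I|\,r^{|I|}\,(\ell+\operatorname{diam}I).
$$

Distances are measured on the ring. Let $\Pi_2$ and $\Pi_{\ge4}$ be the projections onto degree two and onto degrees at least four.

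For an antisymmetric, translation-invariant covariance $\Gamma$, put $\Delta_\Gamma=\frac12\sum\Gamma_{XY}\partial_Y\partial_X$. Let $E_\Gamma F$ be the constant term of $e^{\Delta_\Gamma}F$.

The *symbol* of an operator is obtained by expanding it in products of distinct $\chi_X$ and replacing $\chi_X$ by $\xi_X$. The value of $\omega_z$ on an operator is $E_C$ of its symbol.

*Step 1: Exponentiating the symbol—*Fix $\rho\ge1$, set $a=5+2\ln(1+\rho)$, and suppose that $\nu=|s||\Phi|_a\le1$. We claim that the symbol of $e^{sK}$ is $e^V$, where $V$ is holomorphic in $s\Phi$ and

$$
\|V\|_{\rho,1}\le\nu.\tag{A1}
$$

Expand $e^{sK}$ and group the factors $\Phi_r(j)$ into components connected by overlapping supports. Even operators with disjoint supports commute, and their symbols multiply. The symbol of $e^{sK}$ is thus a sum of products $\prod\zeta(Y)$ over families of disjoint arcs $Y$, the whole ring being allowed.

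The lengths of the supports in a component add up to at least $|Y|$. The operator with symbol $\zeta(Y)$ therefore has norm at most

$$
e^{-a|Y|}(e^{\nu|Y|}-1)\le\nu e^{-(a-1)|Y|}.
$$

Each Majorana coefficient is bounded by the operator norm, so $\sum_I|\zeta(Y)_I|\rho^{|I|}\le\nu e^{-4|Y|}$. This norm makes the even polynomials a commutative Banach algebra. The Mayer series for the logarithm consequently applies once it converges absolutely.

We use the Kotecký–Preiss criterion in the following form [22]. Suppose that positive weights satisfy $\sum_{Y'\cap Y\ne\emptyset}\bar\zeta(Y')e^{|Y'|}\le|Y|$ for all $Y$. Then the sum of the absolute values of all Mayer terms is at most $\sum_Y\bar\zeta(Y)e^{|Y|}$.

The weights $\bar\zeta(Y)=\nu e^{-3|Y|}$ satisfy the hypothesis because $\sum_nne^{-2n}<1$, and they give the bound $N\nu$. The spare factors $e^{|Y|}$ dominate $1+\operatorname{diam}I$ in each cluster. This proves Eq. (A1).

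*Step 2: One Gaussian integration—*Suppose that $\|\hat\Gamma\|_1\le g^2$. Splitting $|\hat\Gamma(k)|$ into two square roots in the Fourier sum expresses $\Gamma_{XY}$ as an inner product of vectors of length at most $g$. Gram's inequality gives $|\operatorname{Pf}\Gamma_I|\le g^{|I|}$, and hence

$$
\|e^{\pm\Delta_\Gamma}F\|_{r,\ell}\le\|F\|_{r+g,\ell}.\tag{A2}
$$

Suppose also that $g\le r$ and that $\Gamma$ vanishes beyond a distance $\ell\ge1$. Define

$$
\mathcal R_\Gamma(F)=\ln(e^{\Delta_\Gamma}e^F)-e^{\Delta_\Gamma}F.
$$

We claim that $\mathcal R_\Gamma$ is holomorphic and satisfies

$$
\|\mathcal R_\Gamma(F)\|_{r,\ell}\le12\|F\|_{4r,\ell}^2\qquad\text{if }\|F\|_{4r,\ell}\le\tfrac1{24}.\tag{A3}
$$

The tree formula [16] writes the term of order $n\ge2$ in $F$ as

$$
\frac1{n!}\sum_{\mathcal T}\int dp_{\mathcal T}(\tau)\;e^{\frac12\sum\tau_{\alpha\alpha'}\Delta^{\alpha\alpha'}}\prod_{(\alpha\alpha')\in\mathcal T}\Delta^{\alpha\alpha'}\prod_{\alpha=1}^nF(\xi^\alpha)\Big|_{\xi^\alpha=\xi}.
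$$

Here $\mathcal T$ runs over trees on $n$ labeled vertices, and $\Delta^{\alpha\alpha'}=\sum\Gamma_{XY}\partial^{\alpha'}_Y\partial^\alpha_X$. Each $p_{\mathcal T}$ is a probability measure on positive semidefinite matrices with unit diagonal. Multiplication by $\tau$ preserves the Gram bound, so each field not used by the tree costs at most $r+g\le2r$.

Use the weight $1+\operatorname{diam}I/\ell$, which is $1/\ell$ times the weight in the norm. For an output monomial it is bounded by the product of the corresponding weights of the vertices and tree lines. Sum over positions from the leaves inward. Each weighted line costs at most $4(2\ell+1)r^2\le12\ell r^2$.

A vertex of degree $d$ carrying the monomial $I$ costs $|I|!/(|I|-d)!$ choices of fields. For vertices other than the root, this uses $\sum_{I\ni X}f_I\le N^{-1}\sum_I|I|f_I$, valid for translation-invariant $f_I\ge0$.

There are $(n-2)!/\prod(d_\alpha-1)!$ trees with given degrees. Assigning one factor $r$ to each end of a line, the sum over the degree of a vertex is bounded by

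$$
\sum_dd\binom{|I|}{d}r^d(2r)^{|I|-d}\le(4r)^{|I|}.
$$

The term of order $n$ thus has norm at most $12^{n-1}\|F\|^n_{4r,\ell}/[n(n-1)]$. Summing over $n$ proves Eq. (A3).

*Step 3: Scale decomposition—*For a covariance $G$, define

$$
[G]=\max\Big\{\|\hat G\|_1,\ \max_{0<|p|\le\pi}|p|^{-4/5}\|\hat G(\cdot+p)-\hat G\|_1\Big\},
$$

where $p\in2\pi\mathbb Z/N$. The norm of the difference is bounded both by $2\|\hat G\|_1$ and by $|p|\,\|\hat G\|_{\rm BV}/2\pi$. Therefore

$$
[G]\le\|\hat G\|_1^{1/5}\|\hat G\|_{\rm BV}^{4/5}\le\|\hat G\|_{\rm BV}.\tag{A4}
$$

Let $\ell_j=243^j$, and let $j_*$ be the first index with $\ell_{j_*}>N/2$. Set $\Lambda_j(x)=\max(0,1-|x|/\ell_j)$ for $0\le j<j_*$, with $\Lambda_{-1}=0$ and $\Lambda_{j_*}=1$. The covariances $G_j=(\Lambda_j-\Lambda_{j-1})G$ sum to $G$, and $G_j$ vanishes beyond the distance $\ell_j$.

For $j<j_*$, multiplication by $\Lambda_j$ is convolution in momentum with the Fejér kernel. This kernel is nonnegative, has mean one, and is at most $\min\{\ell_j,\pi^2/(\ell_jp^2)\}$. Its average against $|p|^{4/5}$ is $O(\ell_j^{-4/5})$. It follows that $G_{>j}=(1-\Lambda_j)G$ satisfies $\|\hat G_{>j}\|_1\le c[G]\ell_j^{-4/5}$.

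Since $\ell_j^{4/5}=81^j$, we can choose $R\ge1$, depending only on $B$, such that

$$
\|\hat G_j\|_1,\ \|\hat G_{\ge j}\|_1\le r_j^2,\qquad r_j=9^{-j}R,
$$

whenever $[G]<4B$. We now fix $\rho=10R$ in Step 1.

*Step 4: The counterterm—*Let $[G]<4B$, and let $\nu$ be small, depending only on $B$. We construct a quadratic form $Q=\frac12\xi\mathcal S[G]\xi$ that is holomorphic in $G$ and $V$, obeys $\|Q\|_{1,1}\le3\nu$, and satisfies

$$
E_Ge^{V-Q}\ne0,\qquad\Pi_2\,e^{\Delta_G}e^{V-Q}=0.\tag{A5}
$$

Write $|F|_j=\|F\|_{9r_j,\ell_j}$. Abbreviate $\Delta_{G_{\ge j}}$ to $\Delta_{\ge j}$, and similarly for $\Delta_j$ and $\Delta_{>j}$. Define

$$
\mathcal N_j(F)=e^{\Delta_{>j}}\,\mathcal R_{G_j}\big(e^{-\Delta_{\ge j}}F\big).
$$

Equations (A2) and (A3), the latter with $r=2r_j$, give $\|\mathcal N_j(F)\|_{r_j,\ell_j}\le12|F|_j^2$ for $|F|_j\le1/24$.

Consider the system

$$
F_j=\Pi_{\ge4}\Big[e^{\Delta_G}V+\sum_{i<j}\mathcal N_i(F_i)\Big]-\Pi_2\sum_{i=j}^{j_*}\mathcal N_i(F_i),\qquad0\le j\le j_*.\tag{A6}
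$$

The definitions of the norms and the identity $243/9^4=1/27$ give

$$
\begin{aligned}
|\Pi_{\ge4}e^{\Delta_G}V|_j&\le27^{-j}\nu,\\
|\Pi_{\ge4}F|_j&\le9^4\,27^{-(j-i)}\|F\|_{r_i,\ell_i}\qquad(i<j),\\
|\Pi_2F|_j&\le81^{\,1+i-j}\|F\|_{r_i,\ell_i}\qquad(i\ge j).
\end{aligned}
$$

Give sequences the norm $\delta=\max_j27^j|F_j|_j$. For $\delta\le1/24$ we have $\|\mathcal N_i(F_i)\|_{r_i,\ell_i}\le12\delta^2\,729^{-i}$. The nonlinear part of Eq. (A6) therefore has sequence norm at most

$$
12\delta^2\Big(9^4\sum_{i\ge0}27^{-i}+81\sum_{i\ge0}9^{-i}\Big)=c\delta^2,
$$

with $c$ independent of the number of scales. By Cauchy's estimate, its derivative is $O(\delta)$. For small $\nu$, the right side of Eq. (A6) is thus a contraction of the ball $\delta\le2\nu$. Its fixed point is a uniform limit of holomorphic iterates.

Set $Q=\Pi_2(e^{\Delta_G}V-F_0)$, so that $\|Q\|_{1,1}\le3\nu$. Define $F_{j_*+1}$ by Eq. (A6) with the last sum empty, and put $V_j=e^{-\Delta_{\ge j}}F_j$. Up to additive constants, $V_0=V-Q$ and $F_{j+1}=F_j+\mathcal N_j(F_j)$.

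The second identity says that $e^{\Delta_j}e^{V_j}$ is a non-zero multiple of $e^{V_{j+1}}$. Iterating, $e^{\Delta_G}e^{V-Q}$ is a non-zero multiple of $e^{F_{j_*+1}}$. Since $F_{j_*+1}$ contains only degrees four and higher, Eq. (A5) follows.

*Step 5: Self-consistency—*For admissible $C$ we solve

$$
S=\mathcal S[G(S,C)],\qquad G(S,C)=(1-CS)^{-1}C.\tag{A7}
$$

The norm $\|S\|=\|\frac12\xi S\xi\|_{1,1}$ bounds the supremum and the Lipschitz constant of $\hat S$, up to an absolute factor. The BV norm is submultiplicative. For $\|S\|\le3\nu$ and small $\nu$, the Neumann series therefore gives $\|\hat G\|_{\rm BV}\le2B$ and shows that $G$ is Lipschitz in $S$ in that norm.

Cauchy's estimate on the ball $[G]<4B$ gives

$$
\|\mathcal S[G]-\mathcal S[G']\|\le c\nu\,[G-G']\qquad\text{for }[G],[G']\le2B.
$$

By Eq. (A4), the map in Eq. (A7) is then a contraction. Its fixed point $S_C$ is holomorphic in $s\Phi$.

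To compare two covariances, use

$$
G(S,C)-G(S,C')=(1-CS)^{-1}(C-C')(1-SC')^{-1}.
$$

This difference has $L^1$ norm at most $c\|\hat C-\hat C'\|_1$ and BV norm at most $4B$. Equation (A4) and the contraction property give

$$
\|S_C-S_{C'}\|\le c\|\hat C-\hat C'\|_1^{1/5}.\tag{A8}
$$

*Step 6: The formula at finite $N$—*Absorbing the quadratic form into the Gaussian integral gives

$$
Z(C)\equiv E_Ce^V=\det(1-CS)^{1/2}\,E_{G(S,C)}\,e^{V-\frac12\xi S\xi}.\tag{A9}
$$

Choosing $S=S_C$ shows, by Eq. (A5), that $Z(C)\ne0$. The domain of $(s\Phi,C)$ is convex, so there is a unique continuous $\ln Z$ that vanishes at $s\Phi=0$.

Let $C_t=C_*+t(C-C_*)$. Differentiate Eq. (A9) in $t$ at fixed $S$, and then set $S=S_{C_t}$. The derivative of the last factor is the constant term of $\Delta_{\dot G}e^{\Delta_G}e^{V-Q}$, which vanishes by Eq. (A5). Hence

$$
\frac d{dt}\frac{\ln Z(C_t)}N=-\frac1{2N}\sum_k\operatorname{tr}\big[(\hat C-\hat C_*)\hat S_{C_t}(1-\hat C_t\hat S_{C_t})^{-1}\big].\tag{A10}
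$$

The right side is $O(\nu\|\hat C-\hat C_*\|_1)$. Taking $C_*=0$ and using Eq. (A1) gives $|\ln Z|\le c\nu N$.

For general $C_*$, Eq. (A8) allows us to replace $S_{C_t}$ by $S_*=S_{C_*}$ in Eq. (A10). Integrating over $t$ gives

$$
\frac1N\ln\frac{Z(C)}{Z(C_*)}=\frac1{2N}\sum_k\ln\frac{\det(1-\hat C\hat S_*)}{\det(1-\hat C_*\hat S_*)}+O\big(\|\hat C-\hat C_*\|_1^{6/5}\big),\tag{A11}
$$

uniformly in $N$.

*Step 7: Thermodynamic limit—*Suppose first that only finitely many $\Phi_r$ are non-zero. By Wick's theorem, each Taylor coefficient of $N^{-1}\ln Z$ is a finite sum of connected diagrams, with lines $1+\hat C(k)$ and trigonometric polynomials as vertices. Each diagram is a Riemann sum over loop momenta of a bounded, almost everywhere continuous function, so it converges. Vitali's theorem then gives convergence throughout the disk.

The uniform bound on $N^{-1}\ln Z$ and Cauchy's estimate make these functions equicontinuous in $s\Phi$ on smaller balls. Finite-range interactions are dense in the norm $|\cdot|_a$. This proves (i) for all protocols.

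The functions $\hat S_*(k)$ are bounded, Lipschitz in $k$, and holomorphic in $s$, uniformly in $N$. A subsequence therefore converges locally uniformly to a function $\hat S$ with the same properties and with $\hat S(-k)=-\hat S(k)^{\sf T}$.

Put $u=-i\hat S_{21}$ and $w=-\det\hat S$. Then $w$ is even and $\det(1-\hat C\hat S)=D_k[z]$. Since $\hat S(0)$ is antisymmetric, $w(0)=u(0)^2$. Taking the limit of Eq. (A11) along the subsequence proves (ii).

## Appendix B: Critical integrals

*Linearization—*For a ground state, $D_k=(1+w)(1+p\cos\theta+q\sin\theta)$, where

$$
p(k)=\frac{u(k)+u(-k)}{1+w(k)},\qquad q(k)=i\,\frac{u(k)-u(-k)}{1+w(k)}.
$$

We need the integral of $f(k,\theta)=\ln(1+p\cos\theta+q\sin\theta)$. Momenta away from the zeros $k_0$ of the critical $d(k)$ contribute smoothly in $m$.

Near a zero, write $k=k_0+y$ and $\varrho=(y^2+m^2)^{1/2}$. Let $\theta^0$ be the argument of the linearized $d$. It is $\arg(m+i\gamma y)$ at the critical field, where $k_0=0$, and $\arg(y+im)$ on the XX line at $k_0=k_F$.

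We have $\partial_m^n(\theta-\theta^0)=O(\varrho^{1-n})$ for $n=0,1,2$. Since $p$ and $q$ are Lipschitz, $f(k,\theta)-f(k_0,\theta^0)$ obeys the same bounds. Its first-order Taylor remainder in $m$ is at most $c\min(|m|,m^2/|y|)$, which integrates to $O(m^2\ln|m|)$.

Replacing $f(k,\theta)$ by $f(k_0,\theta^0)$ thus affects only the linear term and the error in Eq. (10). The same bounds hold for $\epsilon$, so $e_0$ contributes to neither $L$ nor $M$.

*The scaling integral—*What remains has the form

$$
J(m)=\int_{-x_0}^{x_0}dx\,\ln\frac{1+(\lambda m+\mu x)/\sqrt{m^2+x^2}}{1+\mu\operatorname{sgn}x}.
$$

For $|x|\gg|m|$, the integrand is $\lambda m/[|x|(1+\mu\operatorname{sgn}x)]+O(m^2/x^2)$. Rescaling $x$ by $|m|$ gives

$$
J(m)=\frac{2\lambda}{1-\mu^2}\,m\ln\frac1{|m|}+c_1m+c_2|m|+O(m^2).\tag{B1}
$$

To find $c_2$, reflect $x$ in $J(-m)$:

$$
J(m)+J(-m)=\int_{-x_0}^{x_0}dx\,\ln\frac{(1-\mu^2)x^2-2\lambda\mu mx+(1-\lambda^2)m^2}{(1-\mu^2)(x^2+m^2)}.
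$$

For small real $\lambda$ and $\mu$, the roots of the numerator have imaginary parts $\pm|m|\sqrt{1-\lambda^2-\mu^2}/(1-\mu^2)$. With symmetric limits,

$$
\int_{-\infty}^{\infty}\ln\frac{(x-x_1)^2+x_2^2}{x^2+m^2}\,dx=2\pi(|x_2|-|m|).
$$

Therefore

$$
c_2=\pi\Big[\frac{\sqrt{1-\lambda^2-\mu^2}}{1-\mu^2}-1\Big].\tag{B2}
$$

This extends to small complex $\lambda$ and $\mu$ by analyticity.

*Critical field—*Here $\mu=0$ because $q$ is odd, and $\lambda=p(0)=2u(0)/[1+u(0)^2]=\sin\vartheta$. With $x=vy$, the contribution to $\varphi$ is $J/(4\pi v)$. Equations (B1) and (B2) give Eq. (11).

*XX line—*Here $\lambda=q(k_F)$ and $\mu=p(k_F)$. The zeros $\pm k_F$ contribute equally, for a total of $J/2\pi$. Thus

$$
\pi L=\frac\lambda{1-\mu^2},\qquad1+2M=\frac{\sqrt{1-\lambda^2-\mu^2}}{1-\mu^2}.
$$

The squares of these quantities add up to $(1-\mu^2)^{-1}$.

Along the critical line, $z=-1$ for $|k|<k_F$ and $z=1$ otherwise. By Eq. (8), a shift $\delta k_F$ changes $\psi$ by $-\pi^{-1}\delta k_F\operatorname{artanh}\mu+O(|\delta k_F|^{6/5})$. Hence $\eta=-\operatorname{artanh}\mu$, which proves Eq. (14).

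*Low temperature—*Let $h=1$, $b=\beta+s$, and $\tau=\tanh(b\epsilon/2)$. Then $\|z_b-z_*\|_1=O(T)$. Since $\cos\theta=O(|k|)$ and $w(0)=u(0)^2$,

$$
\ln\frac{D_k[z_b]}{D_k[z_*]}=\ln\Big[1-\sin^2\frac\vartheta2\,\operatorname{sech}^2\frac{b\epsilon}2\Big]+O(|k||1-\tau|).
$$

The last term integrates to $O(T^2)$. Replacing $\epsilon$ by $v|k|$ and extending the integral to the real line costs no more than this.

We now use

$$
\int_0^\infty\ln(1-\sin^2\alpha\,\operatorname{sech}^2x)\,dx=-\alpha^2,
$$

which follows by differentiating in $\alpha$. For complex $b$ we first rotate the contour. The integral in Eq. (8) is then $-\vartheta^2/(4\pi vb)+O(T^2)$. The integral in Eq. (17) is $-se_0+O(T^2)$. Together these prove Eq. (18), uniformly in a complex disk, so it may be differentiated in $s$.

## Appendix C: Boundary conditions at non-zero temperature

The spin trace in Eq. (3) uses antiperiodic fermions in the even sector and periodic fermions in the odd sector. The two versions of $H_0$, and of $K$, differ only in terms that cross the bond $(N,1)$.

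For Hermitian $X$ and $Y$, the Dyson series for $e^{(X+Y)/2}e^{-X/2}$ gives the operator inequality

$$
e^{X+Y}\le\exp\Big(2\int_0^{1/2}\|e^{tX}Ye^{-tX}\|\,dt\Big)\,e^X.
$$

Let $Y$ be the change of boundary condition in $X$. For $X=-bH_0$, the operator $Y$ is bilinear. Conjugation acts linearly on the Majorana operators, with norm at most $e^{t|b|\max\epsilon}$. The prefactor is therefore bounded independently of $N$.

For $X=sK$, the standard commutator estimate [23] is $\|\operatorname{ad}_X^nO\|\le n!\,(2\nu)^ne^r\|O\|$ for an even operator $O$ on $r$ sites. At most $r$ terms of length $r$ cross the bond. For $\nu<1/2$, the prefactor is again bounded independently of $N$.

These inequalities hold in both directions and in each parity sector. The trace of a product of two positive operators is monotone in each factor. Using antiperiodic fermions in both sectors therefore changes $\ln\langle e^{sW}\rangle$ by $O(1)$ for real $s$, which proves Eq. (17).
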